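\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title[A short proof of the local CLT]{A short proof of the local limit theorem and Edgeworth expansions for inhomogeneous random walks on $GL(d,\bbR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

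\begin{abstract}
We give a short, self-contained proof of Hafouta's local central limit theorem and Edgeworth expansions for $\ln\|A_n\cdots A_1x\|$, where the $A_j$ are independent invertible matrices which contract the projective space on average. One coupling argument bounds the characteristic function at all frequencies. It requires no hypothesis on the size, connectivity or arithmetic of the supports, and it shows that the variance grows linearly.
\end{abstract}

\maketitle

\section{Introduction}
The central limit theorem (CLT) describes the law of a sum on the scale of its standard deviation. The local CLT describes it on the scale $1$, and Edgeworth expansions give successive corrections to the Gaussian approximation. Both refinements fail in their usual form for lattice valued sums, so any proof has to exclude lattice behavior. We study them for
$$
S_n(x)=\ln\|A_n\cdots A_1x\|,
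$$
where $x$ is a unit vector and the $A_j$ are independent invertible matrices.

For iid matrices the subject goes back to Furstenberg and Kesten \cite{FK} and Le Page \cite{LP}; see the books \cite{BQ,BL}, the papers \cite{FP,XGL} for Edgeworth expansions, and \cite{BM,GQX} for recent local limit theorems. In that setting strong irreducibility and proximality already exclude lattice behavior \cite{GU}. Boyer \cite{Boy} obtained quantitative bounds at high frequencies, and Li \cite{Li} proved a uniform spectral gap for Zariski dense walks on split semisimple groups.

When the law of $A_j$ depends on $j$, Gorodetski, Kleptsyn and Monakov \cite{GKM} proved a CLT in $SL(2,\bbR)$, and Hafouta \cite{H1} proved Berry--Esseen theorems under contraction on average. The local CLT and the Edgeworth expansions are due to Hafouta \cite{H2}, and we know of no other proof. Near the origin, \cite{H2} controls the characteristic function by a martingale-coboundary decomposition, Burkholder's inequality, a sequential complex Perron--Frobenius theorem, and further results of Dolgopyat and Hafouta. Away from the origin it argues by contradiction, using regularity of the laws and a non-lattice hypothesis on the supports. A third argument, with more hypotheses, treats high frequencies.

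In this paper we derive the local CLT and the expansions of all orders from two estimates. The first is that $\ln\bbE[e^{zS_n(x)}]$ is analytic and bounded by $n$ on a fixed disc. The second is
\begin{equation}\label{decay}
\left|\bbE[e^{itS_n(x)}]\right|\leq 2\exp\left(-\frac{cn\min(1,t^2)}{\ln(2+|t|)}\right),\qquad t\in\bbR.
\end{equation}
Apart from elementary probability and Cauchy's estimates, the only result we quote in the proofs is Esseen's smoothing inequality.

The observation behind \eqref{decay} is that contraction itself supplies the non-lattice property. In the identity
$$
\|gx\|^2-\lambda^2\|gy\|^2=\langle g(x+\lambda y),g(x-\lambda y)\rangle,
$$
a long random product $g$ makes the two vectors on the right nearly parallel, so their inner product is not small. Hence $\ln(\|gx\|/\|gy\|)$ has fluctuations of the order of the distance between $x$ and $y$. For large $|t|$, this forces cancellation at one of any two points at distance of order $1/|t|$. To produce two such points we let two copies of the walk separate, drive them by the same matrices, and stop when they reach that distance.

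Several ingredients are borrowed. Lemma \ref{contr} is Le Page's classical argument \cite{LP,BL}. Frequency dependent norms and cancellation at scale $1/|t|$ come from Dolgopyat \cite{Do}; Lemma \ref{fluct} plays the role of his non-integrability condition. Such norms, and a Lasota--Yorke inequality like \eqref{LY}, also appear in \cite{H2}. We accept a logarithmic loss, as in Chernov's earlier work \cite{Ch}, so in its own setting the estimate of \cite{Li} is stronger than \eqref{decay}. Lemma \ref{origin} is an elementary version of the complex cone method \cite{Ru}, and deducing limit theorems from a zero-free region is a known device, see \cite{LPRS}. Section \ref{proofs} follows the classical scheme of \cite[Ch.~XVI]{Fe}.

\section{Preliminaries and main results}
Let $d\geq2$ and let $A_1,A_2,\dots$ be independent random elements of $GL(d,\bbR)$. Write $A_{j,n}=A_{j+n-1}\cdots A_j$, with $A_{j,0}$ the identity. We use the same letter for a nonzero vector and for its class in $\cX=\bbP^{d-1}(\bbR)$, and we set
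$$
d(x,y)=\frac{\|x\wedge y\|}{\|x\|\|y\|}\leq1,\qquad \sigma(g,x)=\ln\frac{\|gx\|}{\|x\|}.
$$
Thus $S_n(x)=\sigma(A_{1,n},x)$. Put $\bar S_n(x)=S_n(x)-\bbE[S_n(x)]$ and $\sigma_n(x)=\sqrt{\operatorname{Var}(S_n(x))}$. The first two assumptions are those of \cite{H2}.

\begin{assumption}[Boundedness]\label{A1}
For some $N\geq2$ and all $j$, almost surely $\|A_j\|\leq N$ and $\|A_j^{-1}\|\leq N$.
\end{assumption}

\begin{assumption}[Contraction]\label{A2}
For some $n_0\in\bbN$ and $\delta>0$, all $j$ and all distinct $x,y\in\cX$,
$$
\bbE\left[\ln\frac{d(A_{j,n_0}x,A_{j,n_0}y)}{d(x,y)}\right]\leq-\delta.
$$
\end{assumption}
Replacing $d(\cdot,\cdot)$ by an equivalent metric, such as the angle, does not affect this assumption, since $n_0$ may be replaced by a multiple. The third assumption says only that the projective walk is not deterministic. Let $(A_j')$ be an independent copy of $(A_j)$.

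\begin{assumption}[Non-determinism]\label{A3}
For some $k\in\bbN$ and $\eta\in(0,1)$, all $j$ and all $x\in\cX$,
$$
\bbP\big(d(A_{j,k}x,A'_{j,k}x)\geq\eta\big)\geq\eta.
$$
\end{assumption}

These three assumptions are in force throughout. All constants, including those in $O(\cdot)$, are independent of $j$, $n$, $x$ and the frequency $t$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

\begin{theorem}[Local CLT]\label{LLT}
If $G:\bbR\to\bbR$ is continuous with compact support, or is the indicator of a bounded interval, then
$$
\lim_{n\to\infty}\sup_{u\in\bbR}\left|\sqrt{2\pi}\,\sigma_n(x)\bbE[G(S_n(x)-u)]-e^{-\frac{(u-\bbE[S_n(x)])^2}{2\sigma_n^2(x)}}\int G(y)\,dy\right|=0.
$$
For indicators the supremum is $O(n^{-1/2})$.
\end{theorem}

\begin{theorem}[Edgeworth expansions]\label{Edge}
There is $n_1$ such that for $n\geq n_1$ the following holds. We have $\sigma_n^2(x)\asymp n$, and there are polynomials $P_{j,n,x}$ of degree less than $3j$, with coefficients bounded uniformly in $n$ and $x$, such that for every $r\in\bbN$,
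$$
\sup_{y\in\bbR}\Big|\bbP\big(\bar S_n(x)\leq y\sigma_n(x)\big)-\Phi(y)-\sum_{j=1}^r\frac{P_{j,n,x}(y)}{\sigma_n^j(x)}\varphi(y)\Big|=O\big(\sigma_n^{-r-1}(x)\big).
$$
Moreover, $\bbE[\bar S_n^3(x)]=O(\sigma_n^2(x))$ and
$$
P_{1,n,x}(y)=\frac{\bbE[\bar S_n^3(x)]}{6\sigma_n^2(x)}(1-y^2).
$$
\end{theorem}

\subsection{Verification of Assumption \ref{A3} and comparison with \cite{H2}}
Part of \cite[Assumption 2.4]{H2} is that for every $\delta'>0$ there is $k$ with
$$
p:=\inf_j\inf_{x,y\in\cX}\bbP(d(A_{j,k}x,y)\leq\delta')>0.
$$
Take $\delta'=1/4$ and two orthogonal directions $e_1,e_2$. With probability at least $p^2$, the point $A_{j,k}x$ is within $1/4$ of $e_1$ and $A'_{j,k}x$ is within $1/4$ of $e_2$. So Assumption \ref{A3} holds with $\eta=\min(1/2,p^2)$.

Therefore Theorem \ref{LLT} contains the local CLT \cite[Theorem 2.6]{H2}, and Theorem \ref{Edge} contains the expansions \cite[Theorems 2.7 and 2.8]{H2}, with the correction below. We do not need the rest of \cite[Assumption 2.4]{H2}, the support condition \cite[Assumption 2.5]{H2}, the hypothesis $\sigma_n(x)\to\infty$, connectivity, or a bound on $k$ in terms of $\delta'$. We do not treat the variance criterion and the Berry--Esseen bound which \cite{H2} discusses under Assumptions \ref{A1} and \ref{A2} alone.

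\begin{remark}
In \cite[Theorem 2.7]{H2} the first order polynomial is printed as $y^3-3y$ in place of the classical $(1-y^2)/6$, which is the one used in the later paper \cite[Section 2]{HPW}. By Theorem \ref{Edge}, the printed formula holds only when $\bbE[\bar S_n^3(x)]=o(\sigma_n^2(x))$, and then the two formulas agree.
\end{remark}

\section{Contraction and fluctuations of the norm cocycle}
If $\|g\|,\|g^{-1}\|\leq N$, then $|\sigma(g,x)|\leq\ln N$ and
\begin{equation}\label{basic}
N^{-4}\leq\frac{d(gx,gy)}{d(x,y)}\leq N^4,\qquad |\sigma(g,x)-\sigma(g,y)|\leq2N^2d(x,y).
\end{equation}
The first bound follows from $\|\wedge^2g^{\pm1}\|\leq N^2$. For the second, choose unit representatives with $\|x-y\|\leq2d(x,y)$. Put
$$
D_{j,n}(x,y)=\sigma(A_{j,n},x)-\sigma(A_{j,n},y).
$$

\begin{lemma}\label{contr}
There are $\eps,\zeta\in(0,1)$ and $C_0\geq1$ such that for all $j\geq1$, $n\geq0$ and $x,y\in\cX$,
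\begin{align}
\bbE[d(A_{j,n}x,A_{j,n}y)^\eps]&\leq C_0\zeta^nd(x,y)^\eps,\label{c1}\\
\bbE|D_{j,n}(x,y)|+\bbE[|D_{j,n}(x,y)|^\eps]&\leq C_0d(x,y)^\eps.\label{c2}
\end{align}
\end{lemma}
\begin{proof}
Let $U$ be the logarithm in Assumption \ref{A2}, so that $|U|\leq b:=4n_0\ln N$. Since $e^u\leq1+u+u^2$ for $|u|\leq1$, a small fixed $\eps$ gives $\bbE[e^{\eps U}]\leq1-\eps\delta+\eps^2b^2<1$. Iterating over independent blocks of length $n_0$, and using \eqref{basic} on the incomplete block, we get \eqref{c1}. The cocycle identity and \eqref{basic} give
$$
|D_{j,n}(x,y)|\leq2N^2\sum_{i<n}d(A_{j,i}x,A_{j,i}y).
$$
Now \eqref{c2} follows from \eqref{c1} after enlarging $C_0$, because $u\leq u^\eps$ on $[0,1]$ and $u\mapsto u^\eps$ is subadditive.
\end{proof}

The next lemma replaces the non-lattice hypothesis.

\begin{lemma}\label{fluct}
There are $K\geq1$ and $m_0\in\bbN$ such that for all $j$, all $n\geq m_0$, all distinct $x,y\in\cX$ and all $s\in\bbR$, the variable $D=D_{j,n}(x,y)$ satisfies
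$$
\bbP\big(|D|\leq Kd(x,y)\ \text{ and }\ |D-s|\geq K^{-1}d(x,y)\big)\geq\tfrac12.
$$
\end{lemma}
\begin{proof}
Take unit vectors $x,y$ and put $g=A_{j,n}$, $\lambda=e^s$ and $w_\pm=x\pm\lambda y$. By Lemma \ref{contr} and Markov's inequality, there are constants $M\geq 1$ and $m_0$ such that for $n\geq m_0$ each of the events
$$
|D|\leq Md(x,y),\quad |D_{j,n}(w_+,x)|\leq M,\quad |D_{j,n}(w_-,y)|\leq M,\quad d(gw_+,gw_-)\leq\tfrac12
$$
has probability at least $7/8$. On their intersection,
\begin{align*}
2\lambda\|gx\|\|gy\|\,|\sinh(D-s)|&=\big|\|gx\|^2-\lambda^2\|gy\|^2\big|=|\langle gw_+,gw_-\rangle|\\
&\geq\tfrac12\|gw_+\|\|gw_-\|\geq\tfrac12e^{-2M}\|gx\|\|gy\|\|w_+\|\|w_-\|.
\end{align*}
Since $\|w_+\|\|w_-\|\geq\|w_+\wedge w_-\|=2\lambda d(x,y)$, we obtain $|\sinh(D-s)|\geq\frac12e^{-2M}d(x,y)$. As $\sinh u\leq2u$ on $[0,1]$, the lemma holds with $K=4e^{2M}$.
\end{proof}

\section{Upper bounds on the characteristic functions}
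For $f:\cX\to\bbC$ let $v(f)=\sup_{x\neq y}|f(x)-f(y)|/d(x,y)^\eps$. For $z\in\bbC$ define
$$
\cL_{j,z}^nf(x)=\bbE\big[e^{z\sigma(A_{j,n},x)}f(A_{j,n}x)\big].
$$
Then $\cL_{j,z}^{n+n'}=\cL_{j,z}^n\cL_{j+n,z}^{n'}$ and $\bbE[e^{zS_n(x)}]=\cL_{1,z}^n\one(x)$.

\subsection{Complex arguments near the origin}
\begin{lemma}\label{origin}
There is $r_0>0$ such that for all $n$ and $x$ we have $\bbE[e^{zS_n(x)}]=e^{\Lambda(z)}$ on the disc $|z|<r_0$, where $\Lambda$ is analytic, $\Lambda(0)=0$ and $|\Lambda|\leq n$.
\end{lemma}
\begin{proof}
Fix $p_0\geq1$ with $C_0\zeta^{p_0}\leq1/4$, and let $\cC=\{f:f(x)=1,\ v(f)\leq1/4\}$. Every $f\in\cC$ satisfies $|f-1|\leq1/4$. Suppose that $f\in\cC$ and $p=p_0$, or that $f=\one$ and $p\leq p_0$. Then $|\cL_{j,0}^pf-1|\leq1/4$, and $v(\cL_{j,0}^pf)\leq1/16$ by \eqref{c1}. By \eqref{basic}, for $|z|\leq1$ the function
$$
\cL_{j,z}^pf-\cL_{j,0}^pf=\bbE\big[(e^{z\sigma(A_{j,p},\cdot)}-1)f(A_{j,p}\,\cdot)\big]
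$$
has supremum norm and H\"older constant $O(|z|)$. Choose $r_0$ so that both are at most $1/16$ for $|z|<r_0$. Then $h=\cL_{j,z}^pf$ has $v(h)\leq1/8$ and
\begin{equation}\label{step}
|h(x)-1|\leq\tfrac12,\qquad\text{so that}\qquad h/h(x)\in\cC.
\end{equation}

Cut $\{1,\dots,n\}$ into consecutive blocks of length $p_0$, the last one possibly shorter, with first elements $j_1<\dots<j_q$. Let $M_i(z)=\cL_{j_i,z}^{n+1-j_i}\one(x)$ and $M_{q+1}=1$. These are entire functions equal to $1$ at $0$. Applying \eqref{step} to the blocks from last to first, we find that $M_i\neq0$ and $|M_i/M_{i+1}-1|\leq1/2$ on the disc. Take $\Lambda=\sum_{i\leq q}\ln(M_i/M_{i+1})$, with the principal branch. Each term has modulus at most $\ln 2$.
\end{proof}

\subsection{Real frequencies}
Fix a real $t\neq0$ and put
$$
\tau=\min(1,|t|),\qquad\rho=\min(1,1/|t|),\qquad
\|f\|_t=\max\Big(\|f\|_\infty,\frac{\rho^\eps v(f)}{6C_0\tau}\Big).
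$$
Note that $|t|\rho=\tau$ and $\tau\rho^{-\eps}=\min(|t|,|t|^\eps)$. Clearly $\|\cL_{j,it}^nf\|_\infty\leq\|f\|_\infty$. With $g=A_{j,n}$ and $D=D_{j,n}(x,y)$,
$$
|\cL_{j,it}^nf(x)-\cL_{j,it}^nf(y)|\leq\|f\|_\infty\bbE|e^{itD}-1|+v(f)\bbE[d(gx,gy)^\eps].
$$
Since $|e^{iu}-1|\leq2\min(|u|,|u|^\eps)$, Lemma \ref{contr} gives the Lasota--Yorke inequality
\begin{equation}\label{LY}
v(\cL_{j,it}^nf)\leq2C_0\tau\rho^{-\eps}\|f\|_\infty+C_0\zeta^nv(f).
\end{equation}
Fix the following constants, none of which depends on $t$:
$$
a=\min(\eta,1/K),\qquad c_1=\frac{a}{12KN^4},\qquad m\geq m_0\ \text{ with }\ 6C_0^2\zeta^m\leq c_1.
$$
Let $I_t=[N^{-4}a\rho,\,a\rho]$.

\begin{lemma}[Cancellation at one of two points]\label{two}
Let $\|f\|_t\leq1$, $n\geq m$ and $F=\cL_{j,it}^nf$. If $d(x,y)\in I_t$, then
$$
|F(x)|+|F(y)|\leq2-\tfrac14c_1^2\tau^2.
$$
\end{lemma}
\begin{proof}
Write $F(x)=e^{i\alpha}|F(x)|$ and $F(y)=e^{i\beta}|F(y)|$ with $|\alpha-\beta|\leq\pi$. With $g=A_{j,n}$ and $D=D_{j,n}(x,y)$, put
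$$
Z_x=e^{it\sigma(g,x)-i\alpha}f(gx),\qquad Z_y=e^{it\sigma(g,y)-i\beta}f(gy),\qquad\theta=tD-(\alpha-\beta).
$$
Then $|Z_x-e^{i\theta}Z_y|=|f(gx)-f(gy)|$, and hence
\begin{equation}\label{tri}
|e^{i\theta}-1|\leq|Z_x-1|+|Z_y-1|+|f(gx)-f(gy)|.
\end{equation}
We take expectations in \eqref{tri}. Apply Lemma \ref{fluct} with $s=(\alpha-\beta)/t$. With probability at least $1/2$ we have $|tD|\leq Ka\tau\leq1$ and $|\theta|\geq a\tau/(KN^4)=12c_1\tau$. On this event $|\theta|\leq\pi+1$, so $|e^{i\theta}-1|\geq|\theta|/3$. Thus
$$
\bbE|e^{i\theta}-1|\geq2c_1\tau.
$$
By \eqref{c1} and the choice of $m$,
$$
\bbE|f(gx)-f(gy)|\leq v(f)C_0\zeta^n\rho^\eps\leq6C_0^2\zeta^n\tau\leq c_1\tau.
$$
Finally, $|Z_x|\leq1$ and $\bbE[Z_x]=|F(x)|$, so $\bbE[|Z_x-1|^2]\leq2(1-|F(x)|)$, and likewise for $y$. Therefore
$$
c_1\tau\leq\bbE|Z_x-1|+\bbE|Z_y-1|\leq2\sqrt{2-|F(x)|-|F(y)|}.\qedhere
$$
\end{proof}

\begin{proposition}\label{main}
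There is $c>0$ such that \eqref{decay} holds for all $n$, $x$ and $t$.
\end{proposition}
\begin{proof}
Let $t\neq0$, and let $\ell$ be the least positive integer with $C_0\zeta^\ell(a\rho)^{-\eps}\leq1/2$. Put $L=k+\ell+m$, so that $L=O(\ln(2+|t|))$, and put $c_2=\eta c_1^2/16<1/2$. We claim that for all $j$,
\begin{equation}\label{block}
\|f\|_t\leq1\quad\Longrightarrow\quad\|\cL_{j,it}^Lf\|_t\leq1-c_2\tau^2.
\end{equation}
Since $C_0\zeta^L\leq1/6$, inequality \eqref{LY} shows that the H\"older part of $\|\cL_{j,it}^Lf\|_t$ is at most $1/2$. It remains to bound $|\cL_{j,it}^Lf(x)|$ for each $x$.

Let $X_n=A_{j,n}x$. Let $X_n'$ be the walk from $x$ which uses $A'_j,\dots,A'_{j+k-1}$ for its first $k$ steps, and the same matrices as $X_n$ afterwards. By Assumption \ref{A3}, \eqref{c1} and Markov's inequality, with probability at least $\eta/2$,
$$
d(X_k,X_k')\geq\eta\geq a\rho\qquad\text{and}\qquad d(X_{k+\ell},X'_{k+\ell})\leq a\rho.
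$$
By \eqref{basic}, a common step divides the distance by at most $N^4$. So on this event $d(X_n,X_n')\in I_t$ for some $n\in[k,k+\ell]$. Let $T$ be the first such $n$, and let $T=k+\ell$ if there is none. Then $T$ is a stopping time, $L-T\geq m$, and $\bbP(d(X_T,X'_T)\in I_t)\geq\eta/2$.

For $0\leq n\leq L$ put $F_n=\cL_{j+n,it}^{L-n}f$. For $n<L$ we have $|F_n(y)|\leq\bbE|F_{n+1}(A_{j+n}y)|$. Hence $|F_n(X_n)|+|F_n(X_n')|$ is a submartingale, bounded by $2$, for the filtration generated by the matrices of both walks. Optional stopping and Lemma \ref{two} give
$$
2|F_0(x)|\leq\bbE\big[|F_T(X_T)|+|F_T(X_T')|\big]\leq2-\frac\eta2\cdot\frac{c_1^2\tau^2}4,
$$
which proves \eqref{block}.

Now write $n=qL+p$ with $0\leq p<L$. By \eqref{LY}, $\|\cL_{qL+1,it}^p\one\|_t\leq1$. Applying \eqref{block} $q$ times, we get
$$
\big|\bbE[e^{itS_n(x)}]\big|\leq(1-c_2\tau^2)^q\leq2e^{-c_2\tau^2n/L}.\qedhere
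$$
\end{proof}

\subsection{Growth of the variance}
\begin{corollary}\label{var}
The cumulants $\kappa_p$ of $S_n(x)$ satisfy $|\kappa_p|\leq p!\,r_0^{-p}n$. There is $n_1$ such that $\sigma_n^2(x)\asymp n$ for $n\geq n_1$.
\end{corollary}
\begin{proof}
The first statement is Cauchy's estimate for $\kappa_p=\Lambda^{(p)}(0)$, and it includes $\sigma_n^2(x)=O(n)$. Choose $b>0$ with $2e^{-cb^2/\ln3}\leq1/2$. For $n\geq b^2$ and $t=b/\sqrt n$, \eqref{decay} gives
$$
1-\tfrac12t^2\sigma_n^2(x)\leq\bbE[\cos(t\bar S_n(x))]\leq\tfrac12,
$$
so $\sigma_n^2(x)\geq n/b^2$.
\end{proof}

\section{Proofs of Theorems \ref{LLT} and \ref{Edge}}\label{proofs}
We use Esseen's smoothing inequality \cite[Ch.~XVI, \S3, Lemma 2]{Fe} in the following form. Let $W$ be a centered random variable with characteristic function $\psi$. Let $\Psi$ be a real function with $\Psi(-\infty)=0$ and $\Psi(\infty)=1$ whose derivative is a Schwartz function, and suppose that $\gamma(u)=\int e^{iuy}\Psi'(y)\,dy$ satisfies $\gamma'(0)=0$. Then for every $B>0$,
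\begin{equation}\label{Esseen}
\sup_y|\bbP(W\leq y)-\Psi(y)|\leq\frac1\pi\int_{-B}^B\frac{|\psi(u)-\gamma(u)|}{|u|}\,du+\frac{24\|\Psi'\|_\infty}{\pi B}.
\end{equation}
Below we write $\sigma=\sigma_n(x)$ and $W=\bar S_n(x)/\sigma$, and constants may depend on $r$.

\begin{proof}[Proof of Theorem \ref{Edge}]
By Corollary \ref{var}, the numbers $a_p=\kappa_p/(p!\,\sigma^2)$ satisfy $|a_p|\leq Cr_0^{-p}$ for $n\geq n_1$. For $u\in\bbR$ and $w\in\bbC$ with $|uw|<r_0$, define
$$
H(u,w)=\sum_{p\geq3}a_p(iu)^pw^{p-2},\qquad e^{H(u,w)}=1+\sum_{j\geq1}Q_j(iu)w^j.
$$
Here $Q_j(\xi)$ is a real polynomial of degree at most $3j$ which is divisible by $\xi^3$. Its coefficients are polynomials in $a_3,\dots,a_{j+2}$, so they are bounded uniformly in $n$ and $x$. Define $P_{j,n,x}$ and $\Psi$ by
$$
P_{j,n,x}\,\varphi=Q_j\Big(-\frac d{dy}\Big)\Phi,\qquad\Psi=\Phi+\sum_{j=1}^r\sigma^{-j}P_{j,n,x}\,\varphi.
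$$
Since $Q_1(\xi)=a_3\xi^3$, we have $P_{1,n,x}(y)=a_3(1-y^2)$ as stated, and $\bbE[\bar S_n^3(x)]=\kappa_3=O(\sigma^2)$. Also $\|\Psi'\|_\infty=O(1)$ and
$$
\gamma(u)=e^{-u^2/2}\Big(1+\sum_{j=1}^rQ_j(iu)\sigma^{-j}\Big).
$$
We apply \eqref{Esseen} with $B=\sigma^{r+1}$. It suffices to show that the integral is $O(\sigma^{-r-1})$ for large $n$.

Suppose first that $|u|\leq\sigma^{1/4}$. By Lemma \ref{origin}, $\psi(u)=e^{-u^2/2}e^{H(u,1/\sigma)}$. On the disc $|w|\leq R:=\frac12r_0(1+|u|)^{-3}$ we have $|H|\leq C|u|^3|w|\leq C'\min(1,|u|)$, and so $|e^H-1|\leq C''|u|$. For large $n$ we have $1/\sigma\leq R/2$. Cauchy's estimates for the Taylor coefficients in $w$ then give
$$
|\psi(u)-\gamma(u)|\leq2C''|u|e^{-u^2/2}(R\sigma)^{-r-1}=O\big(|u|(1+|u|)^{3r+3}e^{-u^2/2}\sigma^{-r-1}\big).
$$
This range therefore contributes $O(\sigma^{-r-1})$.

Suppose next that $\sigma^{1/4}\leq|u|\leq\sigma^{r+1}$. Using \eqref{decay} with $t=u/\sigma$, together with $n\asymp\sigma^2$, we get $|\psi(u)|\leq2\exp(-c'\sigma^{1/2}/\ln\sigma)$ for some $c'>0$. Moreover $|\gamma(u)|=O(e^{-\sigma^{1/2}/4})$. So the contribution of this range is smaller than any power of $1/\sigma$.
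\end{proof}

\begin{proof}[Proof of Theorem \ref{LLT}]
Use Theorem \ref{Edge} with $r=1$. Since $\Psi$ is continuous, the same estimate holds for $\bbP(W<y)$. Put $\mu=\bbE[S_n(x)]$. For a bounded interval $I$ we get, uniformly in $u$,
\begin{align*}
\bbP(S_n(x)-u\in I)&=\frac1\sigma\int_I\Psi'\Big(\frac{u+y-\mu}\sigma\Big)\,dy+O(\sigma^{-2})\\
&=\frac{|I|}\sigma\,\varphi\Big(\frac{u-\mu}\sigma\Big)+O(\sigma^{-2}),
\end{align*}
because $\|\Psi'-\varphi\|_\infty=O(1/\sigma)$ and $\varphi$ is Lipschitz. As $\sigma\asymp\sqrt n$, this proves the theorem for indicators, with the stated rate, and hence for step functions. A continuous $G$ with compact support lies between two compactly supported step functions whose integrals are arbitrarily close, and the theorem follows for $G$.
\end{proof}

\end{document}
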